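\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\oM}{\overline{\mathrm M}}
\newcommand{\oA}{\overline{\mathrm A}}
\newcommand{\oC}{\overline C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\mn}[1]{\|#1\|_{\mathrm m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}

\title[Igusa compactifications of higher order]
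{The Torelli map and Igusa\\ compactifications of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The integral quadratic forms of minimum at least $k$ define a toroidal
compactification $\oA_g^{(k)}$ of $\mathrm A_g$. It is the Igusa
compactification for $k=1$ and the perfect cone compactification for
sufficiently divisible $k$. Alexeev and Brunyate showed that the Torelli map
extends to $\oM_g$ in the second case, but not in the first when $g\ge9$.
We prove that it extends for every $k\ge C\log g$, and that $\oA_g^{(k)}$
then agrees with the 2nd Voronoi compactification near the image. We also
prove that it does not extend for $k<c(\log g)^{1/11}$, so that no fixed $k$
repairs Namikawa's conjecture. For the variant defined by sums of squares, the
threshold has exact order $\log g$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

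The source of the Torelli map $\mathrm M_g\to\mathrm A_g$ has a preferred
compactification, the moduli space $\oM_g$ of stable curves. The target has a
toroidal compactification for every admissible fan \cite{AMRT}. For which fans
does the map remain regular at the boundary?

The answer is known for the three classical fans. It is positive for the 2nd
Voronoi fan, by Mumford and Namikawa \cite{Nam76}. Namikawa \cite{Nam73}
conjectured the same for the central cone fan, which describes Igusa's blowup
\cite{Igusa} of the Satake compactification. Alexeev and Brunyate \cite{AB}
disproved this for $g\ge9$; it holds for $g\le8$ by \cite{Vigre}. The main
theorem of \cite{AB} says that the answer is positive for the perfect cone fan,
and that $\oA_g^{\rm perf}$ and $\oA_g^{\rm vor}$ coincide near the image of
$\oM_g$. Melo and Viviani \cite{MV} then found the largest open set on which
these two spaces coincide. The corresponding questions for the Prym map are
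studied in \cite{CMGHL}.

The two results of \cite{AB} concern the two ends of a single family. The
central cone fan is dual to the convex hull of all positive definite integral
quadratic forms, which are the possible Fourier exponents of cusp forms. For
modular forms vanishing to order $k$ at the boundary, the exponents are
integral forms of minimum at least $k$. Using these instead, one obtains a
compactification $\oA_g^{(k)}$, which we call the \emph{Igusa compactification
of order $k$}. It is $\oA_g^{\rm cent}$ for $k=1$, and it is
$\oA_g^{\rm perf}$ when $k$ is a common denominator of the perfect forms of
rank $g$ and minimum~1. Allowing only the forms $q$ for which $2q$ is a sum of
squares of integral linear forms gives a second family $\oA_g^{[k]}$.

So the Torelli map extends for some $k$, and one would like to know how large
$k$ has to be. No bound is given in \cite{AB}. The obstruction found there comes
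from the classification of root lattices, and it leaves open that $k=2$
works in every genus.

We prove that there are absolute constants $C,c>0$ such that the following
hold for all $g\ge2$ and $k\ge1$.
\begin{enumerate}
\item If $k\ge C\log g$, the Torelli map extends to regular maps
$\oM_g\to\oA_g^{(k)}$ and $\oM_g\to\oA_g^{[k]}$. Moreover, all of these
compactifications have an open neighborhood of the image in common with
$\oA_g^{\rm vor}$ (Theorem~\ref{thm:main}).
\item If $k<c(\log g)^{1/11}$, the map $\oM_g\dashrightarrow\oA_g^{(k)}$ is
not regular (Corollary~\ref{cor:neg}).
\item If $k<c\log g$, the map $\oM_g\dashrightarrow\oA_g^{[k]}$ is not
regular (Corollary~\ref{cor:neg}).
\end{enumerate}
For sufficiently divisible $k$, statement (1) is the main theorem of \cite{AB},
which our proof does not use. By (2), Namikawa's conjecture fails at every fixed
order once $g$ is large. By (1) and (3), the threshold for $\oA_g^{[k]}$ has
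exact order $\log g$. For $\oA_g^{(k)}$ we place it between two powers of
$\log g$, but we do not determine the exponent.

The closest combinatorial predecessor of (1) is the theorem of Knauer
\cite{Knauer} that the cycle space of a graph of genus $g$ has a basis using
each edge $O(\log g)$ times. It improves a bound of Freedman and Hastings
\cite{FH}, by applying linear programming duality and random rounding to a
weighted estimate of Rizzi \cite{Rizzi}. We follow the same outline. However,
we need a list of cycles which uses each edge exactly $2k$ times and still
spans after any $2k-1$ of its members are removed. For this we replace Rizzi's
estimate by an entropy inequality. Statement (3) is a simple count. For (2) one
has to deal with arbitrary integral lattices, and we do so by analytic methods.

Section~\ref{sec:fans} constructs the fans. Section~\ref{sec:graphs} introduces
$k$-emms, an integral version of the edge-minimizing metrics of \cite{AB}, and
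Section~\ref{sec:criteria} translates our questions into that language. We prove
(2) and (3) in Section~\ref{sec:negative}, and (1) in
Section~\ref{sec:positive}. Section~\ref{sec:remarks} lists what remains open.
All constants implied by $O(\cdot)$ are absolute, and $\log$ is the natural
logarithm.

\section{Two families of toroidal compactifications}\label{sec:fans}

We use the notation of \cite[\S1]{AB}. Thus $\Lambda\simeq\bZ^g$, the lattice
$M=\Sym^2\Lambda$ consists of the integer-valued quadratic forms on
$\Lambda^*$, and $N$ is its dual. The cone $\oC\subset N_\bR$ is spanned by the
tensors $v^2$ with $v\in\Lambda^*$, and $(q,v^2)=q(v)$. A rational polyhedral
fan is \emph{admissible} if it has support $\oC$ and is
$\mathrm{GL}(g,\bZ)$-invariant with finitely many orbits of cones. Put
\begin{align*}
\cP_k&=\{q\in M \mid q(v)\ge k\text{ for all }v\in\Lambda^*\setminus0\},\\
\cS_k&=\{q\in\cP_k\mid 2q\text{ is a sum of squares of elements of }\Lambda\}.
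\end{align*}
These forms are positive definite. Let $\cP$ be either set, and define
\[
\phi(Q)=\inf_{q\in\cP}(q,Q),\qquad
\sigma(q)=\{Q\in\oC\mid (q,Q)=\phi(Q)\}\quad(q\in\cP).
\]
Since $\cP$ contains $k\sum f_i^2$ for every basis $f_i$ of $\Lambda$, we have
$\phi(v^2)=k$ for every primitive $v$.

\begin{lemma}
The full-dimensional cones $\sigma(q)$ and their faces form an admissible fan.
\end{lemma}
\begin{proof}
This is an instance of the constructions in \cite[Ch.~II]{AMRT}; here is a
direct argument. Let $\rho$ be a maximal perfect cone, spanned by
$v_1^2,\dots,v_n^2$. By Dickson's lemma, the tuples $(q(v_i))\in\mathbb N^n$,
$q\in\cP$, have finitely many minimal elements. So $\phi|_\rho$ is a minimum of
finitely many $q$, and $\rho$ is a finite union of full-dimensional rational
polyhedral cones $\rho\cap\sigma(q)$. The pairs $(\rho,q)$ which occur form
finitely many orbits. Each $q$ has a finite stabilizer, so it occurs in finitely
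many pairs. A full-dimensional $\sigma(q)$ is convex, and the corresponding
finitely many cones $\rho\cap\sigma(q)$ cover a dense subset of it, hence all of
it. So it is rational polyhedral. Finally, $\sigma(q)\cap\sigma(q')$ is the face
of $\sigma(q)$ on which the nonnegative function $q'-q$ vanishes.
\end{proof}

We denote the fans for $\cP_k$ and $\cS_k$ by $\tau^{(k)}$ and $\tau^{[k]}$, and
the compactifications by $\oA_g^{(k)}$ and $\oA_g^{[k]}$. By definition,
$\tau^{(1)}$ is the central cone fan. If $q_\rho$ is the perfect form of
minimum 1 attached to $\rho$, and $kq_\rho$ is integral, then
$\rho\subset\sigma(kq_\rho)$ for $\cP=\cP_k$. There are finitely many such forms
up to equivalence, all rational. Hence $\tau^{(k)}$ is the perfect cone fan for
sufficiently divisible $k$.

\section{Graphs and integral metrics}\label{sec:graphs}

Graphs may have loops and multiple edges. The letter $G$ always denotes a finite
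connected graph, with a fixed orientation of its edges. Its \emph{genus} is the
rank of $H_1(G,\bZ)$. An edge $e$ defines a \emph{coedge} $e^*\in H^1(G,\bZ)$,
which is zero if $e$ is a bridge and primitive otherwise. The coedges span
$H^1(G,\bZ)$.

\begin{definition}
A \emph{$k$-emm} of $G$ is a form $q\in\Sym^2H_1(G,\bZ)$ such that $q(v)\ge k$
for all nonzero $v\in H^1(G,\bZ)$, with equality for the nonzero coedges. It is
\emph{of square type} if $2q$ is a sum of squares of integral cycles.
\end{definition}

So a 1-emm is a $\bZ$-emm in the sense of \cite{AB}. In general, $q/k$ is a
$\mathbb Q$-emm whose denominator divides $k$.

Contracting a bridge, or one edge of a 2-edge cut, changes neither $H^1$ nor the
set of nonzero coedges up to sign. Repeating this makes $G$ 3-edge-connected,
where we count graphs with one vertex as such. A 3-edge-connected graph of genus
$g$ has at most $3g$ edges.

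We identify the elements of $H_1(G,\bF_2)$ with sets of edges and call them
\emph{even subgraphs}. Each is an edge-disjoint union of simple cycles, so it
lifts to a \emph{$(0,1)$-cycle}, an integral cycle with coefficients $0,\pm1$.
Let $\cF$ be a finite list of $(0,1)$-cycles, with repetitions allowed. For
$v\in H^1(G,\bF_2)$, let $\cF(v)$ be the number of members $c$ with $v(c)=1$. In
particular, $\cF(e):=\cF(e^*)$ is the number of members containing $e$. Sums of
lists mean concatenations.

\begin{lemma}\label{lem:code}
Suppose that $\cF(e)$ is even for every edge, and that $\cF(v)\ge2k$ for every
nonzero $v\in H^1(G,\bF_2)$. Then $q_\cF=\frac12\sum_{c\in\cF}c^2$ is an
integral form of minimum at least $k$, and $q_\cF(e^*)=\cF(e)/2$.
\end{lemma}
\begin{proof}
For integral $v$ we have $\sum v(c)^2\equiv v(\sum c)\equiv0\pmod2$. A primitive
$v$ is nonzero modulo 2, so $v(c)^2\ge1$ for at least $2k$ members $c$.
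\end{proof}

Part (1) of the next lemma is due to Jaeger \cite{Jaeger}, and part (2) to DeVos,
Johnson and Seymour \cite{DJS}. We include the known argument for completeness.

\begin{lemma}\label{lem:nine}
Let $G$ be 3-edge-connected.
\begin{enumerate}
\item There are three spanning trees with no edge common to all three.
\item The edges can be partitioned into sets $A_1,\dots,A_9$, possibly empty,
such that each $G-A_i$ is connected and bridgeless.
\end{enumerate}
\end{lemma}
\begin{proof}
Doubling every edge gives a 6-edge-connected graph. It has three edge-disjoint
spanning trees by the theorem of Tutte and Nash-Williams, and (1) follows.

For (2), it now suffices to color the edges outside a given spanning tree with
three colors, so that each tree edge lies on fundamental cycles of two different
colors. Each tree edge lies on at least two fundamental cycles. Root the tree,
and color the cycles in order of increasing depth of their top vertex. The tree
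part of the current cycle consists of at most two descending paths. An earlier
cycle containing an edge of such a path contains all higher edges of that path.
So those edges of the path which have seen exactly one color have all seen the
same one. Give the current cycle a color different from these at most two colors.
Then the first two cycles through any tree edge receive different colors.
\end{proof}

\begin{theorem}[Bermond--Jackson--Jaeger \cite{BJJ}, Fan \cite{Fan}]
\label{thm:46}
Every bridgeless graph has a list of $(0,1)$-cycles containing each edge exactly
$4$ times, and one containing each edge exactly $6$ times.
\end{theorem}

\section{Criteria for regularity and for a common neighborhood}
\label{sec:criteria}

Let $G$ have genus at most $g$. A surjection $\Lambda\to H_1(G,\bZ)$ makes
$H^1(G,\bZ)$ a direct summand of $\Lambda^*$, and defines the \emph{cographic
cone}
\[
\sigma(G)=\sum_e\bR_{\ge0}\,e^{*2}\subset\oC .
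\]
We use two facts from \cite[\S3]{AB}. First, for an admissible fan $\tau$, the
map $\oM_g\dashrightarrow\oA_g^\tau$ is regular near a stable curve with dual
graph $G$ if and only if $\sigma(G)$ lies in a cone of $\tau$. Second, the
cographic cones belong to the 2nd Voronoi fan, and their strata form an open
neighborhood of the image of $\oM_g$ in $\oA_g^{\rm vor}$. If all of these cones
also belong to $\tau$, this neighborhood is an open subset of $\oA_g^\tau$.

\begin{theorem}\label{thm:crit}
The Torelli map to $\oA_g^{(k)}$, resp.\ $\oA_g^{[k]}$, is regular near a stable
curve if and only if its dual graph has a $k$-emm, resp.\ a $k$-emm of square
type.
\end{theorem}
\begin{proof}
If $\sigma(G)\subset\sigma(q)$, then $q(e^*)=\phi(e^{*2})=k$ for the nonzero
coedges, and $q$ restricts to the required emm. Conversely, extend an emm to an
element of $\cP$ by adding $k\sum x_i^2$ on a complement of $H^1(G,\bZ)$. This
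shows that $\phi(\sum e^{*2})=kn$, where $n$ is the number of edges which are not
bridges. If $\sigma(q')$ is a maximal cone containing $\sum e^{*2}$, then
$q'(e^*)=k$ for all of these edges. So $\sigma(G)\subset\sigma(q')$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $\Lambda=H_1(G,\bZ)$, and suppose that $G$ has a $k$-emm of square type.
Suppose also that $\sigma(G)$ contains every $Q\in\oC$ satisfying
\begin{equation}\label{eq:min}
(q,Q)\le(q',Q)\quad\text{for all $k$-emms $q$ of square type and all }
q'\in\cS_k.
\end{equation}
Then $\sigma(G)$ is a cone of both $\tau^{(k)}$ and $\tau^{[k]}$.
\end{lemma}
\begin{proof}
In either fan, let $\sigma$ be the smallest cone containing $\sigma(G)$; it exists
by the previous proof. The point $\sum e^{*2}$ lies in its relative interior. For
$q$ as in \eqref{eq:min}, the function $q-\phi$ is linear and nonnegative on
$\sigma$ and vanishes at this point. So it vanishes on $\sigma$, and every
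$Q\in\sigma$ satisfies \eqref{eq:min}.
\end{proof}

\section{$k$-emms and graphs of large girth}\label{sec:negative}

The \emph{girth} of a graph is the length of its shortest cycle. This section is
devoted to the following theorem.

\begin{theorem}\label{thm:girth}
Let $G$ be a cubic graph of girth $\gamma$. Let $q\in\Sym^2H_1(G,\bZ)$ be
positive definite, with $q(e^*)\le k$ for all edges.
\begin{enumerate}
\item One has $\gamma=O(k^{11})$.
\item If $2q$ is a sum of squares of integral cycles, then $\gamma<6k$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:neg}
There is an absolute constant $c>0$ with the following property. If
$\oM_g\dashrightarrow\oA_g^{(k)}$ is regular then $k\ge c(\log g)^{1/11}$, and if
$\oM_g\dashrightarrow\oA_g^{[k]}$ is regular then $k\ge c\log g$.
\end{corollary}
\begin{proof}
We may assume that $g$ is large. For every $\gamma$ there is a connected cubic
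graph of girth at least $\gamma$ with $O(2^\gamma)$ vertices \cite{ES}. So there
is one of genus at most $g$ and girth at least $\log_2g-O(1)$. It is the dual
graph of a stable curve of genus $g$. Apply Theorems~\ref{thm:crit}
and~\ref{thm:girth}.
\end{proof}

The plan for part (1) is as follows. Removing the large eigenvalues from the Gram
matrix of the coedges leaves nearly a sparse integer matrix. On the universal
cover of $G$, the short range part of this matrix has small rank. Consequently
most nonzero eigenvalues of the Gram matrix are very small, which is impossible
because their product is a positive integer.

We write $\|A\|$ for the operator norm of a matrix and $\|A\|_1$ for its trace
norm. The \emph{multiplier norm} $\mn A$, also called the $\gamma_2$ norm, is the
infimum of $\sup_i|x_i|\cdot\sup_j|y_j|$ over all representations
$A_{ij}=\langle x_i,y_j\rangle$ in a Hilbert space. It bounds the entries of $A$,
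and for a positive semidefinite matrix it is the supremum of the diagonal. With
$\circ$ denoting the entrywise product, one has the standard inequalities
\[
\mn{A\circ A'}\le\mn A\mn{A'},\quad
\|A\circ A'\|\le\mn A\|A'\|,\quad
\|(\alpha_iA_{ij}\beta_j)\|_1\le\mn A|\alpha||\beta| .
\]

We need three lemmas. The first produces an almost integral piece of an integer
matrix. Such pieces are central in the quantitative idempotent theorems
\cite{GS,BGHJN}. Our proof uses a function almost invariant under many
translations and characters, in the spirit of \cite{GKP}.

\begin{lemma}[Rounding]\label{lem:round}
Let $B$ be a positive semidefinite $m\times m$ integer matrix with diagonal
entries at most $K$, where $K\ge1$, and let $0<\epsilon,t\le\frac1{10}$. There is
a number $T$ with
\[
K^2\le T\le K^2\exp\bigl(160K/(\epsilon t)\bigr)
\]
for which the following holds. Let $P$ be obtained from $B$ by replacing the
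eigenvalues greater than $T$ by zero. Then there are a set $I$ omitting at most
$tm$ indices and an integer matrix $Z$ such that the principal submatrix $P_I$
satisfies $\mn{P_I-Z}\le\epsilon$.
\end{lemma}
\begin{proof}
Let $\lambda_i$ be the eigenvalues of $B$, and let $\mu=\epsilon t/50$. Since
\[
\int_0^\infty\sum_i\log(1+\lambda_i^2/T^2)\,dT=\pi\tr B\le\pi Km,
\]
some $T$ in the given range satisfies
\begin{equation}\label{eq:gap}
T\sum_i\log(1+\lambda_i^2/T^2)\le\mu m .
\end{equation}
Let $H=B-P$, and let $V$ be its image, which we may assume to be nonzero. Let
$h_e\in V$ be the columns of $H$, and let $u_f\in V$ be the orthogonal projections
of the standard basis vectors. Then
$\langle h_e,u_f\rangle=H_{ef}\equiv-P_{ef}\pmod\bZ$. For $\theta\in V$ put
\[
W(\theta)=\sum_e\bigl(1-\cos2\pi\langle h_e,\theta\rangle\bigr),\qquad
\Phi(\theta)=T|\theta|^2+W(\theta)/T .
\]
Let $\psi\in L^2(V)$ be the positive unit vector proportional to $e^{-\Phi/2}$,
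and let $\bE$ denote expectation for the density $\psi^2$. We consider two
families of unitary operators on $L^2(V)$: multiplication $\chi_e$ by
$\exp(2\pi i\langle h_e,\theta\rangle)$, and translation
$(\rho_f\xi)(\theta)=\xi(\theta+u_f)$.

Most of them almost fix $\psi$. Indeed, by Jensen's inequality, the bound
$W(\theta)\le2\pi^2|H\theta|^2$ and \eqref{eq:gap},
\[
\frac{\bE W}T\le\log\bE e^{W/T}
=\log\frac{\int_V e^{-T|\theta|^2}}{\int_V e^{-\Phi}}
\le\frac12\sum_i\log\Bigl(1+\frac{2\pi^2\lambda_i^2}{T^2}\Bigr)
\le\frac{\pi^2\mu m}T .
\]
So $\sum_e|\chi_e\psi-\psi|^2=2\,\bE W\le20\mu m$. Next, since $\psi$ is even,
\[
\bE\bigl[\Phi(\theta+u)-\Phi(\theta)\bigr]
=T|u|^2+\frac1T\sum_e\bE\bigl[\cos2\pi\langle h_e,\theta\rangle\bigr]
\bigl(1-\cos2\pi\langle h_e,u\rangle\bigr)\le\Phi(u).
\]
Using $e^{-x}\ge1-x$ we get
$\langle\rho_f\psi,\psi\rangle\ge1-\Phi(u_f)/2$, and therefore
\[
|\rho_f\psi-\psi|^2\le\Phi(u_f)\le T|u_f|^2+\frac{2\pi^2}T\sum_eP_{ef}^2 .
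\]
The sum over $f$ is at most
$2\pi^2T\sum_i\min(1,\lambda_i^2/T^2)\le2\pi^2\mu m/\log2\le30\mu m$. Hence the
set $I$ of indices with $|\chi_e\psi-\psi|^2+|\rho_e\psi-\psi|^2\le\epsilon$
omits at most $50\mu m/\epsilon=tm$ indices.

For $e,f\in I$, the numbers $\alpha_e=\langle\chi_e\psi,\psi\rangle$ and
$\beta_f=\langle\rho_f\psi,\psi\rangle$ are real and at least $1-\epsilon/2$. The
vectors $\chi_e^{\pm1}\psi-\alpha_e\psi$ and $\rho_f^{\pm1}\psi-\beta_f\psi$ are
orthogonal to $\psi$ and have length at most $\sqrt\epsilon$. Thus
\[
\langle\chi_e\rho_f\psi,\psi\rangle=\alpha_e\beta_f(1+U_{ef}),\qquad
\langle\rho_f\chi_e\psi,\psi\rangle=\alpha_e\beta_f(1+U'_{ef}),
\]
with $\mn U,\mn{U'}\le2\epsilon$. The commutation relation
$\chi_e\rho_f=\exp(2\pi iP_{ef})\rho_f\chi_e$ shows that $P_{ef}$ differs by an
integer from
\[
\Xi_{ef}=\frac{\log(1+U_{ef})-\log(1+U'_{ef})}{2\pi i}.
\]
Expanding the logarithms in power series gives
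$\mn\Xi\le\frac1\pi\log\frac1{1-2\epsilon}\le\epsilon$. Take $Z=P_I-\Xi$.
\end{proof}

The second lemma is a variant of a theorem of Tomon \cite{Tomon} on Boolean
matrices without 4-cycles, and we borrow his weighting by degrees. The difference
is that here only a subgraph of the support has large girth.

\begin{lemma}\label{lem:sparse}
Let $Z$ be a symmetric integer matrix indexed by a finite set $S$, with
$\mn Z\le K$ and $\sum_y|Z_{xy}|\le D$ for all $x$. Let $p\ge2$ be even, with
$2^p\ge D^2$. Let $Y$ be a simple graph on $S$ of girth greater than $p$, such
that $Z_{xy}\ne0$ for every edge $xy$. Then $Y$ has at most $400K^2|S|$ edges.
\end{lemma}
\begin{proof}
We may assume that $Y$ has an edge, so that $K,D\ge1$. Choose a subgraph $Y'$
whose minimum degree $d$ is as large as possible, and let $n$ be its number of
vertices. Removing vertices of degree at most $d$ one at a time shows that $Y$ has
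at most $d|S|$ edges, and that $Y'$ can be oriented with outdegrees at most $d$.
The weights $w_y=\deg_{Y'}(y)/d$ satisfy $1\le w_y\le D$ and $\sum w_y\le2n$.

Define $n\times n$ matrices $Z'$ and $W$ as follows. Let
$Z'_{xy}=Z_{xy}\sqrt{w_y}$. Let $W_{xy}=\sgn(Z_{xy})/\sqrt{w_y}$ if $x\to y$ is an
arc, and $W_{xy}=0$ otherwise. Then
\[
\tr(W^{\mathsf T}Z')\ge dn/2,\qquad \|Z'\|_1\le\sqrt2Kn,\qquad \|Z'\|\le D^2 .
\]
All rows and columns of $W$ have length at most $\sqrt d$. Lift $W$ to the
universal cover of a component of $Y'$ and choose a root. The arcs pointing
towards the root form a matrix with orthogonal columns, and the others form a
matrix with orthogonal rows. So the lift has norm at most $2\sqrt d$. Closed walks
of length $p$ lift to closed walks, whence
$\tr(WW^{\mathsf T})^{p/2}\le n(2\sqrt d)^p$. The singular values of $W$ greater
than $4\sqrt d$ therefore have sum at most $4\sqrt d\,n2^{-p}$. Splitting $W$
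accordingly, we obtain
\[
dn/2\le4\sqrt d\,\|Z'\|_1+4\sqrt d\,n2^{-p}\|Z'\|\le10K\sqrt d\,n .
\]
So $d\le400K^2$.
\end{proof}

The third lemma is a quantitative form of Haagerup's approximation argument for
trees; the Hankel matrix estimate in it is from \cite{HSS}. The \emph{distance}
$d(e,f)$ between two edges is the distance between their midpoints. It is infinite
for edges in different components.

\begin{lemma}\label{lem:local}
Let $\Pi$ be an orthogonal projection on the $\ell^2$-space of the edges of a
forest. Let $2\le r<R$ be integers, and let $1/R\le s\le1/r$. Put
$\varphi(j)=\min(1,e^{s(r-j)})$ for $j\le R$ and $\varphi(j)=0$ for $j>R$. Then
$a=\varphi(d)\circ\Pi$ satisfies
\[
\|2a-1\|\le1+O(sr\log r+Re^{-sR}).
\]
\end{lemma}
\begin{proof}
If each vertex is retained independently with probability $e^{-s}$, two edges at
distance $d$ remain connected with probability $e^{-sd}$. So the kernel $e^{-sd}$
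is positive semidefinite with unit diagonal, and $0\le e^{-sd}\circ\Pi\le1$. Since
$e^{sr}=1+O(sr)$, it suffices to bound the multiplier norm of $\eta(d)$, where
$\eta(j)=e^{s(r-j)}-\varphi(j)$.

Subdivide the edges at their midpoints and attach an infinite ray to each
component. Let $e_{(i)}$ be the point reached from the midpoint of $e$ after $i$
steps towards the end of this ray. The equation $e_{(i)}=f_{(i')}$ has exactly one
solution with $i+i'=2j$ if $d(e,f)\le j$, and none otherwise. Hence
\[
\eta(d(e,f))=\sum_{i,i'\ge0}h_{ii'}\,\mathbf 1[e_{(i)}=f_{(i')}],
\]
where $h_{ii'}=\eta(j)-\eta(j+1)$ for $i+i'=2j$, and $h_{ii'}=0$ for odd $i+i'$.
The multiplier norm of such a sum is at most $\|h\|_1$. Indeed, for a matrix
$(\alpha_i\beta_{i'})$ of rank one, the sum is the inner product of the vectors
$\sum\alpha_i\delta_{e_{(i)}}$ and $\sum\beta_{i'}\delta_{f_{(i')}}$.

The entries of $h$ with $j<r$ are $(1-e^{-s})e^{sr}e^{-si/2}e^{-si'/2}$. Up to a
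factor $O(s)$ and diagonal contractions, they form two triangular matrices of
ones of size at most $r$. These have trace norm $O(r\log r)$, by a dyadic
decomposition into rectangles. The entries with $r\le j<R$ vanish. The rest
contribute at most $\sum_{j\ge R}(2j+1)|\eta(j)-\eta(j+1)|=O(Re^{-sR})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Let $G$ have $m$ edges, so that its genus is $g=m/3+1$. If $2q=\sum c_i^2$, then at
least $g$ of the $c_i$ are nonzero, and each of these involves at least $\gamma$
edges. So $g\gamma\le\sum_e2q(e^*)\le2km$, which proves (2).

For (1), let $K\ge2k$ be larger than a suitable absolute constant. We assume that
$\gamma>K^{11}$ and derive a contradiction. Put $L=\log K$ and
\begin{gather*}
\epsilon=1/L,\qquad \delta=1/(KL),\qquad t=\delta^2,\qquad
p=2\lceil K^4L^5\rceil,\\
r=\lceil K^5L^6\rceil,\qquad s=1/(rKL^3),\qquad R=\lceil L^2/s\rceil .
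\end{gather*}
Then $pR=O(K^{10}L^{16})$, so $pR<\gamma$.

Let $B$ be the Gram matrix of the coedges for the form $2q$. It is a positive
semidefinite integer matrix of rank $g$, with diagonal entries at most $K$. Its
columns are cycles: they satisfy the three-term relation at each vertex.

\smallskip\emph{Step 1: rounding.}
Let $T,P,I,Z$ be given by Lemma~\ref{lem:round}, and put $D=4KT$. Then
$\log D=O(K^3L^3)$, whereas $rt$ and $p\delta$ are at least $K^3L^4$. The matrix
$Z$ is the entrywise rounding of $P_I$, so it is symmetric and
$|Z_{ef}|\le2|P_{ef}|$. Since $P^2\le TP\le TB$, we get
\begin{equation}\label{eq:Z}
\sum_f|Z_{ef}|\le\sum_fZ_{ef}^2\le D,\qquad \|Z\|\le D,\qquad \mn Z\le K+1 .
\end{equation}
The columns of $P$ are real cycles, and $3\epsilon<1$. So the columns of $Z$
satisfy the three-term relation at every vertex whose three edges lie in $I$.

\smallskip\emph{Step 2: cutting the graph.}
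There are at most $Dm$ pairs $(e,f)$ with $Z_{ef}\ne0$ and $r<d(e,f)\le R$. Each is
joined by a unique shortest path. Mark each vertex with probability $t$, and then
mark one vertex on each of these paths that was missed. The expected number of
marks is at most $tm+Dme^{-rt}\le2tm$. Fix an outcome with at most $2tm$ marks,
and mark also the ends of the edges outside $I$.

Delete the edges outside $I$, and split each marked vertex into leaves. The
resulting graph $G'$ has edge set $I$, girth at least $\gamma$, and a set $S$ of at
most $12tm$ leaves. The columns of $Z$ satisfy the three-term relation at all its
other vertices. Measuring distances in $G'$ from now on, we have
\begin{equation}\label{eq:annulus}
Z_{ef}=0\quad\text{whenever } r<d(e,f)\le R .
\end{equation}
The same operations on the universal cover of $G$ produce a forest $F$, on which
$\pi_1(G)$ acts freely with quotient $G'$. For edges $\tilde e,\tilde f$ of $F$
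lying over $e,f$, put $X_{\tilde e\tilde f}=Z_{ef}$ if $d(\tilde e,\tilde f)\le r$,
and $X_{\tilde e\tilde f}=0$ otherwise. By \eqref{eq:annulus}, the formula
$X_{\tilde e\tilde f}=Z_{ef}$ remains true up to distance $R$. So every column of
$X$ is a finite chain whose boundary is supported on the leaves.

Let $\partial$ be the boundary map of $F$. The matrix
$\Delta=\partial X\partial^{\mathsf T}$ is symmetric, has zero row sums, and is
supported on pairs of leaves. Its entries are $\Delta_{xy}=\pm X_{e(x)e(y)}$, where
$e(x)$ is the edge at the leaf $x$. Writing $[x,y]$ for the path from $x$ to $y$,
regarded as a chain, we have
\begin{equation}\label{eq:paths}
X=-\sum_{\{x,y\}:\ \Delta_{xy}\ne0}\Delta_{xy}\,[x,y]\,[x,y]^{\mathsf T}.
\end{equation}
Indeed, both sides have finitely supported rows and columns, both give $\Delta$
under $\partial(\cdot)\partial^{\mathsf T}$, and $\partial$ is injective on the
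finite chains of a forest.

\smallskip\emph{Step 3: $X$ has small rank.}
Join distinct $x,y\in S$ if $Z_{e(x)e(y)}\ne0$ and $d(e(x),e(y))\le r$. In this
graph on $S$, choose a maximal subgraph $Y$ of girth greater than $p$. Apply
Lemma~\ref{lem:sparse} to the matrix $(Z_{e(x)e(y)})$, with constants $K+1$ and
$2D$. It shows that $Y$ has $O(K^2tm)=O(m/L^2)$ edges.

Each joined pair determines a path of length at most $r+1$ in $G'$. A joined pair
outside $Y$ forms a cycle of length at most $p$ with edges of $Y$. The
corresponding closed walk in $G'$ is shorter than $\gamma$, so its lifts to $F$ are
closed. Thus each path in \eqref{eq:paths} is a signed sum of lifts of the paths
coming from $Y$. Let $\Pi$ be the orthogonal projection onto the closed span of
these lifts, in the $\ell^2$-space of the edges of $F$. Then $\Pi X=X$.

For a $\pi_1(G)$-invariant operator on this space, let $\Tr$ be the sum of its
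diagonal entries over one lift of each edge in $I$. The number $\Tr\Pi$ is the von
Neumann dimension of the image of $\Pi$. A Hilbert module generated by $n$
elements has dimension at most $n$ \cite[\S1.1]{Luck}, so $\Tr\Pi=O(m/L^2)$.

\smallskip\emph{Step 4: return to the finite graph.}
Let $a$ be the operator of Lemma~\ref{lem:local}. It is invariant, agrees with $\Pi$
up to distance $r$, and vanishes beyond distance $R$. Our parameters give
$\|2a-1\|\le1+\delta$. Define a symmetric $I\times I$ matrix by
$\bar a_{ef}=\sum_{\tilde f}a_{\tilde e\tilde f}$, summing over the lifts of $f$.
On invariant operators of finite range this operation is multiplicative, and it
takes $\Tr$ to $\tr$ when the range is less than $\gamma$. Hence
\[
\tr\bar a=\Tr\Pi,\qquad \tr(2\bar a-1)^p\le m(1+\delta)^p .
\]
Since $X$ agrees with $Z$ up to distance $R$ and vanishes beyond distance $r$,
\begin{equation}\label{eq:trace}
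\tr(Z\bar a)=\Tr(Xa)=\Tr(X\Pi)=\Tr X=\tr Z .
\end{equation}
The absolute values of the eigenvalues of $2\bar a-1$ which exceed $(1+\delta)^2$
have sum at most $m(1+\delta)^{2-p}\le m/D^2$. Let $b$ be obtained from $\bar a$ by
moving each eigenvalue to the nearest point of $[0,1]$. Then $b-\bar a=b'+b''$ with
$\|b'\|\le2\delta$ and $\|b''\|_1\le m/D^2$. Therefore $\tr b=O(m/L^2)$. Also, by
\eqref{eq:Z} and \eqref{eq:trace},
\[
\tr\bigl(P_I(1-b)\bigr)\le\|P_I-Z\|_1+\bigl|\tr\bigl(Z(b-\bar a)\bigr)\bigr|
\le\epsilon m+2\delta(K+1)m+\frac mD=O(m/L).
\]

\smallskip\emph{Step 5: the determinant.}
Intersect the kernel of $B-P$ with the span of the eigenvectors of $b$ with
eigenvalue at most $\frac12$. Since $B-P$ has rank at most $Km/T\le m/K$, this
subspace of $\bR^m$ has codimension at most
\[
m/K+tm+2\tr b\le h:=\lceil m/L\rceil .
\]
The compression of $B$ to it has trace at most $2\tr(P_I(1-b))$. So the $m-h$
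smallest eigenvalues of $B$ have sum $O(m/L)$. Exactly $g-h\ge m/4$ of them are
nonzero. By the inequality of arithmetic and geometric means, the product of all
nonzero eigenvalues of $B$ is at most
\[
(Km/h)^h\cdot O(1/L)^{g-h}\le e^{O(m)}L^{-m/4}<1 .
\]
But this product is, up to sign, a nonzero coefficient of the characteristic
polynomial of an integer matrix. This is a contradiction.
\end{proof}

\section{Existence of $k$-emms}\label{sec:positive}

We will choose a random list of cycles, and then correct it so that every edge is
used exactly $2k$ times. The difficulty is that $k$ is only of order $\log g$,
while Lemma~\ref{lem:code} imposes $2^g-1$ conditions. We need to know that few of
them are likely to fail. This will follow from an entropy inequality.

Until the proof of Theorem~\ref{thm:main}, homology and cohomology have
coefficients in $\bF_2$, and $m\ge2$ is an integer. We write $\Ent$ for Shannon
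entropy, and $v_H$ for the restriction of a cohomology class to a subgraph $H$.

\begin{lemma}\label{lem:uniform}
Let $H$ be a graph, possibly disconnected, with $n\le m$ vertices and edge set $E$,
and let $\rho\ge1/m$. Let $v$ be a random element of $H^1(H)$ such that
$\Pr(v(c)=1)\le\rho|c|$ for every even subgraph $c$. Then there is a set
$A\subset E$ with linearly independent coedges such that $|E\setminus A|\le2n-2$
and
\[
\Ent(v\mid v_{H-A})=O(\rho|E|\log m).
\]
\end{lemma}
\begin{proof}
Call an even subgraph \emph{short} if it is nonzero and has at most
$\ell_0=2\log_2m+2$ edges. Put $R=\rho\ell_0$. Any graph with $n$ vertices and at
least $2n-1$ edges has a short cycle. Indeed, removing vertices of degree at most 2
leads either to a single vertex with a loop or to a graph of minimum degree at
least 3, where breadth-first search finds such a cycle.

Let $c$ be short. Call two edges of $c$ equivalent if they lie in exactly the same
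short even subgraphs. Let $J_1,\dots,J_\ell$ be the classes, and choose
$e_i\in J_i$. We claim that for some $i$,
\begin{equation}\label{eq:onestep}
\Ent\bigl(v(c)\mid v_{H-e_i}\bigr)\le14R+\rho|J_i|\log m .
\end{equation}

For each pair $i<j$, choose a short even subgraph containing exactly one of
$e_i,e_j$. Together with its sum with $c$, it gives even subgraphs
$c_{ij}\subset H-e_i$ and $c_{ji}\subset H-e_j$ with $c_{ij}+c_{ji}=c$, each having
at most $2\ell_0$ edges. Let
\[
d_i=\min\{|i-j| : j\ne i,\ v(c_{ij})=1\}\in\{1,\dots,\ell-1\}\cup\{\infty\}.
\]
This is a function of $v_{H-e_i}$, and $\Pr(d_i=d)\le4R$ for each finite $d$.

If $v(c)=1$, then $\min(d_i,d_j)\le|i-j|$ for all $i\ne j$. So at most one $d_i$ is
infinite. Moreover, for $x\ge1$ the indices with $x<d_i<\infty$ are more than $x$
apart, and there are none if $x\ge\ell$. Their number is thus at most $2\ell/x$.
Integrating against $dx/x$, we find that
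$\sum_{d_i<\infty}\log d_i\le2\ell$ whenever $v(c)=1$.

Put $p(d)=1/(2d^2)$ and $p(\infty)=1/m$. Entropy is at most cross entropy, and
$-\log(1-p)\le2p$ for $p\le\frac12$. Therefore
\[
\Ent(v(c)\mid d_i)\le
\bE\Bigl[\mathbf 1_{v(c)=1}\log\frac1{p(d_i)}\Bigr]+2\,\bE\,p(d_i).
\]
The sum over $i$ is at most
\[
\rho|c|(5\ell+\log m)+2\ell\Bigl(\frac{\pi^2}3R+\frac1m\Bigr)
\le14R\ell+\rho|c|\log m .
\]
As $|c|=\sum|J_i|$, this proves \eqref{eq:onestep}.

Since $H_1(H)=H_1(H-e_i)\oplus\langle c\rangle$, the left side of
\eqref{eq:onestep} is $\Ent(v\mid v_{H-e_i})$. Delete $e_i$ and repeat, until at
most $2n-2$ edges remain. Each deleted edge lies in an even subgraph avoiding the
earlier ones, so their coedges are independent. Once $e_i$ is deleted, no edge of
$J_i$ lies in a short even subgraph. So the classes used at different steps are
disjoint. By the chain rule, the total conditional entropy is at most
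$|E|(14R+\rho\log m)$.
\end{proof}

\begin{theorem}[Entropy inequality]\label{thm:entropy}
There is an absolute constant $C_0$ with the following property. Let $G$ have at
most $m$ edges, with lengths $y(e)\ge1/m$, and write $y(\cdot)$ for the total length
of a set of edges. Let $v$ be a random element of $H^1(G)$ such that
$\Pr(v(c)=1)\le y(c)$ for every even subgraph $c$. Then
\[
\Ent(v)\le C_0\,y(G)\log m .
\]
\end{theorem}
\begin{proof}
We use induction on the number of edges, the case of no edges being trivial. We may
contract a bridge. We may also contract one edge of a 2-edge cut and add its length
to the other. So assume that $G$ is 3-edge-connected.

Let $n(x)$ be the number of edges of length at least $x$. Choose $\rho$ maximizing
$\sqrt\rho\,n(\rho)$, and put $n=n(\rho)$. Then $\rho$ is the length of an edge, and
\[
n(x)\le n\sqrt{\rho/x}\quad\text{for all }x>0 .
\]
By Lemma~\ref{lem:nine}(1), some spanning tree $T$ omits at least $n/3$ edges of
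length at least $\rho$. Let $E_0$ be the set of edges outside $T$ with length in
$[\rho,144\rho)$. Since $n(144\rho)\le n/12$, we have $n/4\le|E_0|\le n$.

We now cut $T$ into clusters, as is done for light spanners \cite{CDNS}. Put
$h=1024\rho$, root $T$, and choose $\xi\in\bR/h\bZ$ uniformly at random. Remove every
edge of $T$ containing a point whose distance from the root is $\xi$ modulo $h$. The
expected number of removed edges is at most
\[
\sum_e\min(1,y(e)/h)=\frac1h\int_0^hn(x)\,dx\le\frac n{16}.
\]
So for some $\xi$, the tree falls into at most $1+n/16$ pieces, each of diameter at
most $2h$. Take the union of these pieces with $E_0$, and contract each piece to a
point. This gives a graph $H$ with edge set $E_0$, and an inclusion
$H_1(H)\subset H_1(G)$. A simple cycle of $H$ with $j$ edges corresponds to a cycle
of $G$ of length at most $j(144\rho+2h)\le2200j\rho$.

So Lemma~\ref{lem:uniform} applies to $v_H$, with $2200\rho$ in place of $\rho$. It
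gives $A\subset E_0$ with $|A|\ge n/4-n/8$. Thus $y(A)\ge\rho n/8$, and
\[
\Ent(v_H\mid v_{H-A})=O(\rho n\log m)\le C_0\,y(A)\log m
\]
for a suitable absolute $C_0$. Since the coedges of $A$ are independent in $H$, we
have $H_1(G)=H_1(H)+H_1(G-A)$. Also $H_1(H-A)\subset H_1(G-A)$. Consequently
\[
\Ent(v)\le\Ent(v_{G-A})+\Ent(v_H\mid v_{H-A}).
\]
The graph $G-A$ is connected and has fewer edges, so the induction hypothesis
finishes the proof.
\end{proof}

A \emph{weighting} $w$ assigns a number $w_c\ge0$ to each nonzero even subgraph $c$.
As for lists, we put $w(v)=\sum_{v(c)=1}w_c$ and $w(e)=w(e^*)$. The next statement
plays the role of Karger's bound on the number of near-minimum cuts \cite{KS}.

\begin{corollary}\label{cor:count}
If $G$ has $m$ edges, there is a weighting with $w(e)\le1$ for all edges and
\[
\sum_{v\in H^1(G)}m^{-C_0w(v)}\le m^{C_0}.
\]
\end{corollary}
\begin{proof}
Let $w$ range over the compact polytope of weightings with all $w(e)\le1$, and let
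$\mu$ range over the probability distributions on $H^1(G)$. The function
\[
f(\mu,w)=\Ent(\mu)-C_0\log m\cdot\bE_\mu w(v)
\]
is continuous, concave in $\mu$ and affine in $w$. For fixed $\mu$, linear
programming duality gives $\max_w\bE_\mu w(v)=y(G)$ for some lengths $y\ge0$ with
$y(c)\ge\Pr_\mu(v(c)=1)$ for all $c$. Theorem~\ref{thm:entropy}, applied to the
lengths $y(e)+1/m$, shows that $\min_wf(\mu,w)\le C_0\log m$. By the minimax theorem,
there is a $w$ with $\max_\mu f(\mu,w)\le C_0\log m$. This maximum equals
$\log\sum_vm^{-C_0w(v)}$.
\end{proof}

From now on, $G$ is 3-edge-connected with $m\ge2$ edges, and $A_1,\dots,A_9$ are as in
Lemma~\ref{lem:nine}. For a subset $A$ of one of the $A_i$, the graph $G-A$ is
bridgeless. Using Theorem~\ref{thm:46}, fix a list $\cC(A)$ which avoids $A$ and
contains every other edge exactly 4 times. Call $v\in H^1(G)$ \emph{composite} if it
is neither zero nor a coedge.

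\begin{lemma}\label{lem:slack}
Let $\alpha=\frac12(1-\frac1{162})$ and $\beta=\frac12(1-\frac1{324})$. There is a
weighting $\nu$ with $\nu(e)=\alpha$ for all edges and $\nu(v)\ge\beta$ for all
composite $v$.
\end{lemma}
\begin{proof}
Choose $i\in\{1,\dots,9\}$ uniformly. Form $A\subset A_i$ by including each edge
independently with probability $1/18$. Then choose an element of $H_1(G-A)$ uniformly,
and let $\nu_c$ be the probability that it is $c$. Thus
$\nu(v)=\frac12\Pr(v_{G-A}\ne0)$.

A coedge $e^*$ vanishes on the bridgeless graph $G-A$ exactly when $e\in A$, which has
probability $1/162$. In general, $v_{G-A}=0$ means that $v$ is a sum of coedges from
$A$. The coedges from $A_i$ are independent, because $G-A_i$ is connected. So a
composite $v$ is a sum of them in at most one way, and the sum has at least two terms.
Hence $\Pr(v_{G-A}=0)\le1/18^2$.
\end{proof}

\begin{theorem}\label{thm:cover}
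There is an absolute constant $C_1$ with the following property. For every integer
$k\ge C_1\log m$ and every function $u$ from the edges to $\{0,1,\dots,36\}$, there is
a list $\cF_u$ of $(0,1)$-cycles such that
\[
\cF_u(e)=2k-4u(e)\ \text{ for all edges},\qquad
\cF_u(v)>2k\ \text{ for all composite }v .
\]
\end{theorem}
\begin{proof}
Let $\eta=(\beta-\alpha)/37$, and define a real number $n$ by
\[
2k=4(\alpha+36\eta)n=4(\beta-\eta)n .
\]
Choose $C_1$ so large that $\eta n\ge36$ and $\eta^2n\ge2(C_0+3)\log m$. Let $w$ and
$\nu$ be as in Corollary~\ref{cor:count} and Lemma~\ref{lem:slack}. Form a list $\cX$
by taking, independently for each $c$, a Poisson number of copies of a $(0,1)$-lift of
$c$, with mean $n(\nu_c+\eta w_c)$.

Each $\cX(e)$ is Poisson with mean between $\alpha n$ and $(\alpha+\eta)n$. By the
Chernoff bound, the inequalities
\begin{equation}\label{eq:loads}
(\alpha-\eta)n\le\cX(e)\le(\alpha+2\eta)n
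\end{equation}
hold for all edges, except with probability at most $2me^{-\eta^2n/2}\le\frac12$. For
composite $v$, Markov's inequality for $e^{-\eta\cX(v)}$ gives
\begin{align*}
\Pr\bigl(\cX(v)\le(\beta-\eta)n\bigr)
&\le\exp\bigl(\eta(\beta-\eta)n-(1-e^{-\eta})(\beta+\eta w(v))n\bigr)\\
&\le\exp\bigl(-\tfrac12\eta^2n(1+w(v))\bigr).
\end{align*}
By Corollary~\ref{cor:count}, these probabilities have sum at most $m^{-3}$. So we can
fix an $\cX$ satisfying \eqref{eq:loads}, with $4\cX(v)>2k$ for all composite $v$.

It remains to correct the multiplicities. We use the nine sets, which served a similar
purpose in \cite{DJS}. Let $x(e)=\cX(e)+u(e)$, and let $x_0$ and $x_0+d$ be its minimum
and maximum. Then $x_0+d\le(\alpha+3\eta)n$ and $d\le4\eta n$. For $1\le i\le9$ and
$1\le j\le d$ put
\[
A_{ij}=\{e\in A_i\mid x(e)\ge x_0+j\}.
\]
An edge $e$ lies in exactly $x(e)-x_0$ of these $9d$ sets. So its multiplicity in the
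list $4\cX+\sum\cC(A_{ij})$ is
\[
4\cX(e)+4\bigl(9d-x(e)+x_0\bigr)=4(x_0+9d)-4u(e).
\]
Since $x_0+9d\le(\alpha+35\eta)n$, the number $2k-4(x_0+9d)$ is an even integer which is
at least 4. It is therefore a sum of 4's and 6's. Adding the corresponding lists from
Theorem~\ref{thm:46} gives $\cF_u$.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $g\ge2$ and $k\ge C\log g$, every
graph $G$ of genus at most $g$ has a $k$-emm of square type, and $\sigma(G)$ is a cone
of both $\tau^{(k)}$ and $\tau^{[k]}$. Consequently the Torelli maps
$\oM_g\to\oA_g^{(k)}$ and $\oM_g\to\oA_g^{[k]}$ are regular, and both targets contain
the cographic open subset of $\oA_g^{\rm vor}$ as a neighborhood of the image.
\end{theorem}
\begin{proof}
Attaching loops to $G$ replaces $\sigma(G)$ by a cone of which it is a face, and an emm
of the new graph restricts to one of $G$. So we may assume that $G$ has genus $g$. By the
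reduction in Section~\ref{sec:graphs}, we may also assume that it is 3-edge-connected,
with $g\le m\le3g$ edges. Then Theorem~\ref{thm:cover} applies for $C=3C_1$. By
Lemma~\ref{lem:code}, the list $\cF_0$ defines a $k$-emm of square type.

We verify the remaining hypothesis of Lemma~\ref{lem:cone}. Let $Q$ satisfy
\eqref{eq:min}, and for a list $\cE$ put $Q(\cE)=\sum_{c\in\cE}(c^2,Q)$. We claim that
\begin{equation}\label{eq:mono}
\cE(e)\le\cE'(e)\le36\ \text{ for all }e
\quad\Longrightarrow\quad Q(\cE)\le Q(\cE').
\end{equation}
Indeed, take $u(e)=\cE(e)$. By Lemma~\ref{lem:code}, the list $\cF_u+4\cE$ defines a
$k$-emm of square type, and $\cF_u+4\cE'$ defines an element of $\cS_k$. Now apply
\eqref{eq:min}.

For $A\subset A_i$ put $\lambda(A)=\frac14\bigl(Q(\cC(\emptyset))-Q(\cC(A))\bigr)$. This is
nonnegative by \eqref{eq:mono}. For disjoint $A,A'\subset A_i$, the lists
$\cC(A)+\cC(A')$ and $\cC(A\cup A')+\cC(\emptyset)$ have the same edge multiplicities. So
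$\lambda$ is additive, and $\lambda(A)=\sum_{e\in A}\lambda_e$ with $\lambda_e\ge0$.

Let $c$ be a $(0,1)$-cycle. Four copies of $c$ together with the nine lists
$\cC(c\cap A_i)$ contain every edge 36 times, as does $9\,\cC(\emptyset)$. By
\eqref{eq:mono} in both directions,
\[
(c^2,Q)=\sum_{e\in c}\lambda_e=\Bigl(c^2,\sum_e\lambda_ee^{*2}\Bigr).
\]
The squares of the $(0,1)$-cycles span $M_\bR$. To see this, take the basis $f_i$ of
fundamental cycles of a spanning tree. The common edges of $f_i$ and $f_j$ form a path,
possibly empty, so one of $f_i\pm f_j$ is a $(0,1)$-cycle. Hence
$Q=\sum\lambda_ee^{*2}\in\sigma(G)$, and Lemma~\ref{lem:cone} applies. The last assertion
follows from the facts recalled at the start of Section~\ref{sec:criteria}.
\end{proof}

\section{Concluding remarks and questions}\label{sec:remarks}

\subsection{The exponent}
Let $k(g)$ be the least $k$ for which $\oM_g\to\oA_g^{(k)}$ is regular. By \cite{AB,Vigre},
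$k(g)=1$ exactly when $g\le8$. We have shown that
\[
c(\log g)^{1/11}\le k(g)\le\lceil C\log g\rceil .
\]
We do not know whether $k(g)$ has order $\log g$. By Theorem~\ref{thm:girth}(2), an upper
bound of smaller order would require emms which are not of square type.

\subsection{Intermediate fans}
Let $\cP$ be any $\mathrm{GL}(g,\bZ)$-invariant set with $\cS_k\subset\cP\subset\cP_k$. The
arguments of Sections~\ref{sec:fans} and~\ref{sec:criteria} apply to it unchanged. So
Theorem~\ref{thm:main} and the first half of Corollary~\ref{cor:neg} hold for the fan
defined by $\cP$.

\subsection{Matroidal cones}
By \cite{MV}, every matroidal cone is a perfect cone, and so it belongs to $\tau^{(k)}$ for
sufficiently divisible $k$. It is natural to ask whether $k\ge C\log g$ is enough here too.
Our proof covers only the cographic cones.

\begin{thebibliography}{BGHJN26}

\bibitem[AB12]{AB} V.~Alexeev and A.~Brunyate, \emph{Extending the Torelli map to toroidal
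compactifications of Siegel space}, Invent. Math. \textbf{188} (2012), 175--196. Section
numbers refer to arXiv:1102.3425.

\bibitem[A+12]{Vigre} V.~Alexeev, R.~Livingston, J.~Tenini et al., \emph{Extended Torelli
map to the Igusa blowup in genus 6, 7, and 8}, Exp. Math. \textbf{21} (2012), 193--203.

\bibitem[AMRT75]{AMRT} A.~Ash, D.~Mumford, M.~Rapoport and Y.~Tai, \emph{Smooth
compactification of locally symmetric varieties}, Math. Sci. Press, 1975.

\bibitem[BGHJN26]{BGHJN} C.~Beke, M.~K.~Goh, H.~Hatami, S.~Jaffe and D.~Naylor, \emph{A
characterization of idempotent Schur multipliers}, arXiv:2607.14316.

\bibitem[BJJ83]{BJJ} J.-C.~Bermond, B.~Jackson and F.~Jaeger, \emph{Shortest coverings of
graphs with cycles}, J. Combin. Theory Ser. B \textbf{35} (1983), 297--308.

\bibitem[CGHL17]{CMGHL} S.~Casalaina-Martin, S.~Grushevsky, K.~Hulek and R.~Laza,
\emph{Extending the Prym map to toroidal compactifications of the moduli space of abelian
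varieties}, J. Eur. Math. Soc. \textbf{19} (2017), 659--723.

\bibitem[CDNS95]{CDNS} B.~Chandra, G.~Das, G.~Narasimhan and J.~Soares, \emph{New sparseness
results on graph spanners}, Internat. J. Comput. Geom. Appl. \textbf{5} (1995), 125--144.

\bibitem[DJS]{DJS} M.~DeVos, T.~Johnson and P.~Seymour, \emph{Cut coloring and circuit
covering}, manuscript, Princeton University.

\bibitem[ES63]{ES} P.~Erd\H os and H.~Sachs, \emph{Regul\"are Graphen gegebener Taillenweite
mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe
\textbf{12} (1963), 251--257.

\bibitem[Fan92]{Fan} G.~Fan, \emph{Integer flows and cycle covers}, J. Combin. Theory Ser. B
\textbf{54} (1992), 113--122.

\bibitem[FH21]{FH} M.~Freedman and M.~Hastings, \emph{Building manifolds from quantum codes},
Geom. Funct. Anal. \textbf{31} (2021), 855--894.

\bibitem[GKP01]{GKP} D.~Gottesman, A.~Kitaev and J.~Preskill, \emph{Encoding a qubit in an
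oscillator}, Phys. Rev. A \textbf{64} (2001), 012310.

\bibitem[GS08]{GS} B.~Green and T.~Sanders, \emph{A quantitative version of the idempotent
theorem in harmonic analysis}, Ann. of Math. \textbf{168} (2008), 1025--1054.

\bibitem[HSS10]{HSS} U.~Haagerup, T.~Steenstrup and R.~Szwarc, \emph{Schur multipliers and
spherical functions on homogeneous trees}, Internat. J. Math. \textbf{21} (2010), 1337--1382.

\bibitem[Igu67]{Igusa} J.~Igusa, \emph{A desingularization problem in the theory of Siegel
modular functions}, Math. Ann. \textbf{168} (1967), 228--260.

\bibitem[Jae79]{Jaeger} F.~Jaeger, \emph{Flows and generalized coloring theorems in graphs},
J. Combin. Theory Ser. B \textbf{26} (1979), 205--216.

\bibitem[KS96]{KS} D.~Karger and C.~Stein, \emph{A new approach to the minimum cut problem},
J. ACM \textbf{43} (1996), 601--640.

\bibitem[Kna26]{Knauer} K.~Knauer, \emph{Logarithmic basis number of graphs and regular
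matroids}, arXiv:2609.02080.

\bibitem[L\"uc02]{Luck} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry
and $K$-theory}, Springer, 2002.

\bibitem[MV12]{MV} M.~Melo and F.~Viviani, \emph{Comparing perfect and 2nd Voronoi
decompositions: the matroidal locus}, Math. Ann. \textbf{354} (2012), 1521--1554.

\bibitem[Nam73]{Nam73} Y.~Namikawa, \emph{On the canonical holomorphic map from the moduli
space of stable curves to the Igusa monoidal transform}, Nagoya Math. J. \textbf{52} (1973),
197--259.

\bibitem[Nam76]{Nam76} Y.~Namikawa, \emph{A new compactification of the Siegel space and
degeneration of abelian varieties I, II}, Math. Ann. \textbf{221} (1976), 97--141, 201--241.

\bibitem[Riz09]{Rizzi} R.~Rizzi, \emph{Minimum weakly fundamental cycle bases are hard to
find}, Algorithmica \textbf{53} (2009), 402--424.

\bibitem[Tom25]{Tomon} I.~Tomon, \emph{Factorization norms and Zarankiewicz problems},
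arXiv:2502.18429.

\end{thebibliography}

\end{document}
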